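\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{para}[theo]{}
\newtheorem{nota}[theo]{Notation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\disc}{disc}

\title{A short proof of explicit Galois descent for cubic surfaces with a pair of Steiner trihedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the descent theorem of Elsenhans and Jahnel for cubic surfaces in generalized Cayley--Salmon form. A single linear change of coordinates yields both the descended surface and its equation. We also determine the 27 lines and the Galois action on them by an elementary argument, valid in every characteristic.
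\end{abstract}

\section{Introduction}

\begin{para}
A smooth cubic surface over $\Q$ carries 27 lines over $\overline\Q$. The Galois group permutes them through a subgroup of the Weyl group $W(E_6)$, and one would like to write down surfaces for which this subgroup is prescribed.
\end{para}

\begin{para}
A.-S.~Elsenhans and J.~Jahnel did so for the subgroups fixing a double-six \cite{EJ1}, a pair of Steiner trihedra \cite{EJ2}, or a line \cite{EJ3}. They later settled the general case \cite{EJ4}.

The main theorem of \cite{EJ2}, Theorem~5.7 there, descends a surface in generalized Cayley--Salmon form to $\Q$ and expresses its equation by a norm and a trace. In that proof, existence and uniqueness are taken from the descent theory of quasi-projective schemes. The explicit model is then identified with the abstract one. This takes a proposition on a map to $\bP^5$, a Vandermonde determinant, and a comparison of two twisted morphisms on affine charts.

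To apply the theorem, one needs a smoothness criterion and the list of the lines. In \cite{EJ2}, the first is obtained from resultants. The second uses hexahedral forms and specialization from the generic surface over $\mathbb C$.
\end{para}

\begin{para}
In this note, we work in the projective space of the whole \'etale algebra of degree six and impose the two linear equations last. The six embeddings of the algebra are coordinates on this space, and the Galois group permutes them exactly as the descent datum prescribes. So no existence theorem is needed, and there are no two models to compare. The result is Theorem~\ref{main}. It holds over every perfect field and without the assumption, made in \cite{EJ2}, that $a_0,\ldots,a_5$ be distinct. Its proof uses nothing from Sections~2 and~3 except \ref{setup} and~\ref{nonzero}.

The remaining sections prove the smoothness criterion and the description of the lines and their Galois action \cite[Propositions 3.4 and 6.5]{EJ2}. Here, the tools are the product rule and unique factorization. We do not revisit the computer search for examples in \cite{EJ2}.
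\end{para}

\begin{para}
The statements just mentioned and the norm-trace formula are due to Elsenhans and Jahnel. Twisting symmetric equations by an \'etale algebra is a standard device. The closest use of it known to us is \cite[Construction~2.6]{EJ3}, where five conjugate linear forms are substituted into two diagonal quadrics; see also \cite[Algorithm~A.10]{EJ4}. Lemma~\ref{morph} is the well-known easy half of Galois descent, cf.~\cite[Chapitre~V, n$^\circ$\,20]{Se}.

The method of finding 18 further lines from a pair of trihedra and an auxiliary cubic equation goes back to Schl\"afli \cite{Sch}. For the classical background, see \cite{HLV}. The fourfold $F=0$ below is Perazzo's cubic, whose twists are studied in \cite{SB}.
\end{para}

\section{Surfaces in Cayley--Salmon form}

In this section and the next, $k$ is an algebraically closed field of any characteristic.

\begin{nota}\label{setup}
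We divide the indices $\nu=0,\ldots,5$ into the \emph{blocks} $I=\{0,1,2\}$ and $J=\{3,4,5\}$. The letter $i$ always denotes an element of $I$, and $j$ an element of $J$. Let $u_0,u_1\in k^*$ and
$$F=u_0X_0X_1X_2+u_1X_3X_4X_5,\qquad \alpha=\sum_\nu a_\nu X_\nu,\qquad \beta=\sum_\nu b_\nu X_\nu,$$
where $\alpha$ and $\beta$ are linearly independent. Write $P$ for their span and $W\subset k^6$ for their common kernel. The \emph{generalized Cayley--Salmon form} is the system $F=\alpha=\beta=0$. It defines a scheme $\Sigma\subseteq\bP(W)\cong\bP^3$.
\end{nota}

\begin{fact}\label{nonzero}
Unless $P=\langle X_i,X_j\rangle$ for some $i$ and $j$, the form $F|_W$ is non-zero, so that $\Sigma$ is a cubic surface.
\end{fact}

\begin{proof}
The forms $x_\nu=X_\nu|_W$ span a space of dimension four. Suppose $u_0x_0x_1x_2=-u_1x_3x_4x_5$. If the two sides were non-zero then, by unique factorization, $x_0,x_1,x_2$ would already span that space. Hence $x_i=x_j=0$ for some $i$ and $j$, which means $X_i,X_j\in P$.
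\end{proof}

\begin{defi}
The \emph{auxiliary form} is the cubic form on $P$ given by
$$\Phi(m)=\frac{m_0m_1m_2}{u_0}-\frac{m_3m_4m_5}{u_1},\qquad m=\sum_\nu m_\nu X_\nu\in P.$$
We also write $\Phi(s,t)$ for $\Phi(s\alpha+t\beta)$, so that $\Phi(1,T)$ is the auxiliary polynomial of \cite{EJ2}. The zeros of $\Phi$ are taken to be points $\lambda=(s:t)$ of $\bP^1$. We say that $m=s\alpha+t\beta$ \emph{represents} $\lambda$.
\end{defi}

\begin{para}
Consider the condition
\begin{equation}
a_ib_j-a_jb_i\neq0\quad\text{for all } i\in I,\ j\in J.\tag{$*$}
\end{equation}
It says that nine $2\times2$ matrices are invertible. Reading this in terms of rows or of columns, we see that $(*)$ is equivalent to each of the following.
\begin{itemize}
\item[$(*_1)$] No non-zero $m\in P$ has a vanishing coefficient in each block.
\item[$(*_2)$] No non-zero $x\in W$ has two vanishing coordinates in each block.
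\end{itemize}
In particular, if $(*)$ holds and $m$ represents a zero of $\Phi$, then all six $m_\nu$ are non-zero.
\end{para}

\begin{prop}[Smoothness]\label{smooth}
$\Sigma$ is a non-singular surface if and only if $(*)$ holds and $\Phi$ has no multiple zero.
\end{prop}

\begin{proof}
Call a non-zero $x\in W$ \emph{singular} if $F(x)=0$ and $d_xF\in P$. By the Jacobian criterion, $\Sigma$ is a non-singular surface exactly when there is no such $x$. One has $d_xF=0$ if and only if $x$ has two vanishing coordinates in each block, and then $F(x)=0$, too. Hence there is a singular vector if $(*_2)$ fails. From now on, assume $(*)$.

Let $x$ be singular. Then $m=d_xF$ is non-zero by $(*_2)$. If a coordinate of $x$ vanished then, as $F(x)=0$, one would vanish in each block, and $m$ would violate $(*_1)$. Thus $c=u_0x_0x_1x_2=-u_1x_3x_4x_5$ is non-zero. As $m_ix_i=c$ and $m_jx_j=-c$, the vector $x$ is proportional to
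$$x^m=\Big(\frac1{m_0},\frac1{m_1},\frac1{m_2},-\frac1{m_3},-\frac1{m_4},-\frac1{m_5}\Big).$$
The equation $F(x^m)=0$ says that $\Phi(m)=0$.

Conversely, let $m$ represent any zero of $\Phi$ and put $e=m_0m_1m_2/u_0=m_3m_4m_5/u_1$. Then $F(x^m)=0$ and $d_{x^m}F=m/e\in P$. So $x^m$ is singular if and only if it lies in $W$. For $n\in P$, the product rule gives
$$(d_m\Phi)(n)=e\Big(\sum_i\frac{n_i}{m_i}-\sum_j\frac{n_j}{m_j}\Big)=e\cdot n(x^m).$$
Therefore $x^m\in W$ if and only if $d_m\Phi=0$, that is, if and only if the zero is multiple.
\end{proof}

\begin{rem}
The point of tangency $x^m$ occurs in the proof of \cite[Proposition~3.4]{EJ2} as well. The last displayed formula replaces the resultants used there and makes it unnecessary to exclude characteristic three.
\end{rem}

\section{The 27 lines}

\begin{nota}
Let $\Sigma$ be a non-singular surface. A \emph{matching} is a bijection $\rho\colon I\to J$, which we identify with the set of the three pairs $\{i,\rho(i)\}$. For a matching $\rho$ and a zero $\lambda$ of $\Phi$, represented by $m$, we define the following linear subspaces of $\bP(W)$:
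\begin{align*}
E_\nu&\colon\ X_\nu=0,\\
L_{\{i,j\}}&\colon\ X_i=X_j=0,\\
L^\lambda_\rho&\colon\ m_iX_i+m_jX_j=0\quad\text{for all }\{i,j\}\in\rho.
\end{align*}
A plane is \emph{tritangent} if it cuts three lines out of $\Sigma$. A \emph{pair of Steiner trihedra} consists of two triples of tritangent planes such that two of the six planes share a line of $\Sigma$ precisely when they belong to different triples.
\end{nota}

\begin{prop}\label{lines}
Suppose that $\Sigma$ is a non-singular surface.
\begin{itemize}
\item[\rm a)] The nine $L_{\{i,j\}}$ and the eighteen $L^\lambda_\rho$ are distinct lines on $\Sigma$, and there are no others.
\item[\rm b)] The triples $\{E_0,E_1,E_2\}$ and $\{E_3,E_4,E_5\}$ form a pair of Steiner trihedra.
\end{itemize}
\end{prop}

\begin{proof}
a) By Proposition~\ref{smooth}, $(*)$ holds and $\Phi$ has three zeros.

\smallskip\noindent\emph{First step. These subspaces are lines on $\Sigma$.}
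By $(*_1)$, we have $P\cap\langle X_i,X_j\rangle=0$. So $L_{\{i,j\}}$ is a line, and $F$ vanishes on it.

The three equations of $L^\lambda_\rho$ define a plane $\Pi$ in $\bP^5$, with coordinates $X_0,X_1,X_2$. Their sum is $m$, so $m|_\Pi=0$. Further, $F|_\Pi=0$ because $\Phi(m)=0$. Complete $m$ to a basis $m,n$ of $P$. Then $L^\lambda_\rho$ is given in $\Pi$ by the vanishing of
$$n|_\Pi=\sum_i\frac{n_im_{\rho(i)}-n_{\rho(i)}m_i}{m_{\rho(i)}}\,X_i.$$
By $(*)$, all three coefficients are non-zero. Hence $L^\lambda_\rho$ is a line on $\Sigma$, and any two of $X_0,X_1,X_2$ are linearly independent on it.

\smallskip\noindent\emph{Second step. They are distinct.}
No coordinate vanishes identically on $L^\lambda_\rho$, and $X_j$ is proportional to $X_i$ there only for $j=\rho(i)$. Thus the line determines $\rho$ and the ratio $m_0/m_{\rho(0)}$. By $(*)$, this ratio determines $\lambda$.

On $L_{\{i,j\}}$, only $X_i$ and $X_j$ vanish identically. Indeed, if a third coordinate did, then a zero of a suitable fourth one would contradict $(*_2)$.

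\smallskip\noindent\emph{Third step. There are no others.}
Let $L\subset\Sigma$ be a line and $x_\nu=X_\nu|_L$. Then $u_0x_0x_1x_2=-u_1x_3x_4x_5$. If the two sides are zero, $L$ is some $L_{\{i,j\}}$. Otherwise, unique factorization gives a matching $\rho$ and constants $\gamma_i$ such that
$$x_{\rho(i)}=-\gamma_ix_i,\qquad u_0=u_1\gamma_0\gamma_1\gamma_2.$$
So $L$ lies in the plane $\Pi\subset\bP^5$ given by $\gamma_iX_i+X_{\rho(i)}=0$ for $i\in I$. The linear forms on $\Pi$ that vanish on $L$ make up a space of dimension one. Hence some non-zero $m\in P$ vanishes on $\Pi$, which means that $m_i=\gamma_im_{\rho(i)}$ for all $i$. Multiplying these equations gives $\Phi(m)=0$. Thus $m$ represents a zero $\lambda$, and $L=L^\lambda_\rho$.

\smallskip\noindent
b) The plane $E_\nu$ cuts out the three lines $L_{\{i,j\}}$ with $\nu\in\{i,j\}$. The claim follows because the nine lines $L_{\{i,j\}}$ are distinct.
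\end{proof}

\begin{rem}
In \cite{EJ2}, $L^\lambda_\rho$ is given by $Z_0+Z_{\rho(0)}=Z_1+Z_{\rho(1)}=0$ in certain hexahedral coordinates $Z_\nu$. These satisfy $Z_i+Z_j=m-2(m_iX_i+m_jX_j)$. As $m$ vanishes on $W$, the two descriptions agree outside characteristic two.
\end{rem}

\section{Descent by norm and trace}

\begin{nota}
Let $K$ be a perfect field, for instance $\Q$, and $G=\Gal(\Kb/K)$. For $\sigma\in G$, let $t_\sigma$ be the automorphism of $\Spec\Kb$ induced by $\sigma^{-1}$. For a $K$-scheme $Y$, the group $G$ acts on $Y_{\Kb}$ by $\mathrm{id}\times t_\sigma$.

Let $D$ be an \'etale $K$-algebra of degree two and $A$ an \'etale $D$-algebra of rank three. Write $\iota_0,\iota_1\colon D\to\Kb$ and $\tau_0,\ldots,\tau_5\colon A\to\Kb$ for the $K$-algebra homomorphisms, numbered so that the $\tau_i$ extend $\iota_0$ and the $\tau_j$ extend $\iota_1$. That $A$ is \'etale over $K$ means that
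\begin{equation}\label{split}
A\otimes_K\Kb\longrightarrow\Kb^6,\qquad x\otimes1\longmapsto(\tau_0(x),\ldots,\tau_5(x))
\end{equation}
is an isomorphism. Norm and trace commute with base change. Hence, for $u\in D$ and a polynomial $l$ with coefficients in $A$,
\begin{equation}\label{nt}
\begin{aligned}
\tr_{A/K}(l)&=l^{\tau_0}+\cdots+l^{\tau_5},\\
\tr_{D/K}\big(u\N_{A/D}(l)\big)&=\iota_0(u)\,l^{\tau_0}l^{\tau_1}l^{\tau_2}+\iota_1(u)\,l^{\tau_3}l^{\tau_4}l^{\tau_5}.
\end{aligned}
\end{equation}
Here, $l^{\tau}$ is obtained by applying $\tau$ to the coefficients of $l$.

Define $\pi_\sigma\in S_6$ by $\sigma\circ\tau_\nu=\tau_{\pi_\sigma(\nu)}$. We let $G$ act on the ring $\Kb[X_0,\ldots,X_5]$ by
$$\sigma*c=\sigma(c)\quad(c\in\Kb),\qquad \sigma*X_\nu=X_{\pi_\sigma(\nu)}.$$
Let $g_\sigma$ be the automorphism of $\bP^5_{\Kb}$ induced by $f\mapsto\sigma^{-1}*f$. On points, it applies $\sigma$ to the $\nu$-th coordinate and moves the result to position $\pi_\sigma(\nu)$. This is the map called $\pi_\sigma\circ t_\sigma$ in \cite{EJ2}.
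\end{nota}

\begin{lem}\label{morph}
Let $Y$ and $Y'$ be $K$-schemes. Every $G$-equivariant $\Kb$-isomorphism $\varphi\colon Y_{\Kb}\to Y'_{\Kb}$ is the base change of a unique $K$-isomorphism $Y\to Y'$.
\end{lem}

\begin{proof}
The projection $p\colon Y_{\Kb}\to Y$ is surjective and integral, hence closed. Its fibres are the $G$-orbits. Indeed, let $\Omega$ be an algebraic closure of the residue field $\kappa(y)$. The points over $y$ are the kernels of the maps $\kappa(y)\otimes_K\Kb\to\Omega$ given by the $K$-embeddings $\Kb\to\Omega$, and $G$ permutes these transitively. Finally, $(B\otimes_K\Kb)^G=B$ for every $K$-algebra $B$, as one sees in a $K$-basis of $B$.

Thus $Y$ is the quotient of the ringed space $Y_{\Kb}$ by $G$, and likewise for $Y'$. So there is exactly one $K$-isomorphism $f\colon Y\to Y'$ with $f\circ p=p'\circ\varphi$. As $\varphi$ is a $\Kb$-morphism, this equation is equivalent to $\varphi=f\times\mathrm{id}$.
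\end{proof}

\begin{theo}[Explicit Galois descent]\label{main}
Let $u\in D^*$, and let $a,b\in A$ be linearly independent over $K$. Let $\Sigma\subset\bP^5_{\Kb}$ be the scheme $F=\alpha=\beta=0$ with coefficients
$$u_0=\iota_0(u),\quad u_1=\iota_1(u),\quad a_\nu=\tau_\nu(a),\quad b_\nu=\tau_\nu(b).$$
\begin{itemize}
\item[\rm i)] There are a $K$-scheme $S$ and a $\Kb$-isomorphism $\iota\colon S_{\Kb}\to\Sigma$ such that $\iota\circ(\mathrm{id}\times t_\sigma)=g_\sigma\circ\iota$ for all $\sigma\in G$.
\item[\rm ii)] The pair $(S,\iota)$ is unique up to a unique isomorphism of $K$-schemes.
\item[\rm iii)] The $c\in A$ with $\tr_{A/K}(ac)=\tr_{A/K}(bc)=0$ form a $K$-vector space of dimension four. For every basis $c_1,\ldots,c_4$ of it, one may take for $S$ the subscheme of $\bP^3_K$ given by
$$\tr_{D/K}\big(u\N_{A/D}(c_1T_1+\cdots+c_4T_4)\big)=0.$$
If $a_0,\ldots,a_5$ are distinct, or if $(*)$ holds, then $S$ is a cubic surface.
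\end{itemize}
\end{theo}

\begin{proof}
i) Choose a $K$-basis $c_1,\ldots,c_6$ of $A$ and put $l=c_1T_1+\cdots+c_6T_6$. As (\ref{split}) is an isomorphism, $\alpha$ and $\beta$ are linearly independent and the substitution
$$h\colon\Kb[X_0,\ldots,X_5]\longrightarrow\Kb[T_1,\ldots,T_6],\qquad X_\nu\longmapsto l^{\tau_\nu}$$
is an invertible linear change of coordinates. By (\ref{nt}), it takes $F$, $\alpha$, $\beta$ to
$$\tr_{D/K}\big(u\N_{A/D}(l)\big),\qquad\tr_{A/K}(al),\qquad\tr_{A/K}(bl).$$
These forms have coefficients in $K$. They define a subscheme $S\subset\bP^5_K$, and $h$ induces an isomorphism $\iota\colon S_{\Kb}\to\Sigma$.

Applying $\sigma$ to the coefficients of $l^{\tau_\nu}$ gives $l^{\tau_{\pi_\sigma(\nu)}}$. So $h$ carries the action $*$ into the action of $G$ on coefficients. This is the equation $\iota\circ(\mathrm{id}\times t_\sigma)=g_\sigma\circ\iota$.

\smallskip\noindent
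ii) Given a second pair $(S',\iota')$, apply Lemma~\ref{morph} to $\iota'^{-1}\circ\iota$.

\smallskip\noindent
iii) The linear forms $\tr_{A/K}(al)=h(\alpha)$ and $\tr_{A/K}(bl)=h(\beta)$ are independent, so their common kernel in $A$ has dimension four. In i), choose a basis of $A$ that begins with the given basis of this kernel. The two linear equations of $S$ then amount to $T_5=T_6=0$, and the cubic one becomes the equation stated.

The last claim is Fact~\ref{nonzero}. Indeed, if $P=\langle X_i,X_j\rangle$ then $a_\nu=b_\nu=0$ for the four other indices, which both hypotheses exclude.
\end{proof}

\begin{rem}
Theorem~5.7 of \cite{EJ2} is the case where $K=\Q$ and the $a_\nu$ are distinct. The condition $u\in D^*$ is implicit there, since $u_0,u_1\neq0$ is part of \cite[Notation~3.1]{EJ2}. We used it only for the last claim of iii).
\end{rem}

\section{The Galois action on the lines}

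\begin{nota}
We keep the situation of Theorem~\ref{main} and identify $S_{\Kb}$ with $\Sigma$ by $\iota$. Choose a non-zero $\delta\in D$ of trace zero and put
$$\Psi(s,t)=\tr_{D/K}\big(\delta u^{-1}\N_{A/D}(sa+tb)\big)\in K[s,t].$$
The permutation $\pi_\sigma$ preserves or swaps the blocks according as $\sigma$ fixes or swaps $\iota_0$ and $\iota_1$. It therefore acts on the pairs $\{i,j\}$ and on the matchings.
\end{nota}

\begin{prop}\label{action}
\begin{itemize}
\item[\rm a)] The forms $\Psi$ and $\Phi$ differ by a non-zero constant factor. The scheme $S$ is a non-singular cubic surface if and only if $(*)$ holds and $\disc\Psi\neq0$. In this case, $\disc\Phi\in K^*$.
\item[\rm b)] If $S$ is a non-singular cubic surface, then $\sigma\in G$ acts by
$$\sigma(E_\nu)=E_{\pi_\sigma(\nu)},\qquad \sigma(L_{\{i,j\}})=L_{\{\pi_\sigma(i),\pi_\sigma(j)\}},\qquad \sigma(L^\lambda_\rho)=L^{\sigma(\lambda)}_{\pi_\sigma(\rho)}.$$
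In particular, $S$ has a Galois invariant pair of Steiner trihedra.
\end{itemize}
\end{prop}

\begin{proof}
a) Put $d=\iota_0(\delta)=-\iota_1(\delta)\neq0$. By (\ref{nt}), $\Psi=d\,\Phi$, so the criterion is Proposition~\ref{smooth}. Moreover, $d^2=-\N_{D/K}(\delta)\in K^*$ and $\disc\Phi=d^{-4}\disc\Psi$.

\smallskip\noindent
b) By Theorem~\ref{main}.i), $\sigma$ acts as $g_\sigma$, which maps the zero set of a form $f$ to that of $\sigma*f$. This gives the first two rules.

The forms $\alpha$ and $\beta$ are invariant under $*$. Hence, if $m=s\alpha+t\beta$ represents $\lambda$, then $m'=\sigma*m=\sigma(s)\alpha+\sigma(t)\beta$ represents $\sigma(\lambda)$. By a), this is again a zero of $\Phi$. The third rule now follows from
$$\sigma*(m_iX_i+m_jX_j)=m'_{\pi_\sigma(i)}X_{\pi_\sigma(i)}+m'_{\pi_\sigma(j)}X_{\pi_\sigma(j)}.$$
By the first rule, the pair of trihedra in Proposition~\ref{lines}.b) is invariant.
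\end{proof}

\begin{rem}\label{field}
Since the 27 lines listed are distinct, $\sigma$ fixes each of them exactly when $\pi_\sigma=\mathrm{id}$ and $\sigma$ fixes the zeros of $\Psi$. So their field of definition is the compositum of the splitting fields of $A$ and $\Psi$.
\end{rem}

\section{An example}

\begin{ex}
Diagonal surfaces arise from data in which the $a_\nu$ are not distinct. For $p,q,u_0,u_1\in\Q^*$, take
$$D=\Q\times\Q,\qquad A=\Q[V]/(V^3-p)\times\Q[V]/(V^3-q),$$
together with $u=(u_0,u_1)$, $a=(V,0)$ and $b=(0,V)$. Then $a_3=a_4=a_5=0$. The elements $(1,0)$, $(V,0)$, $(0,1)$, $(0,V)$ form a basis as in Theorem~\ref{main}.iii), and $S$ is the surface
$$u_0(T_1^3+pT_2^3)+u_1(T_3^3+qT_4^3)=0.$$
Condition $(*)$ holds because $a_ib_j-a_jb_i=a_ib_j\neq0$. The auxiliary form is $ps^3/u_0-qt^3/u_1$. Remark~\ref{field} recovers the familiar field of definition of the 27 lines,
$$\Q\big(\zeta_3,\sqrt[3]{p},\sqrt[3]{q},\sqrt[3]{u_1/u_0}\big).$$
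\end{ex}

\end{document}
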